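\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{On the Deligne-Simpson problem for orthogonal and symplectic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{rems}[tm]{Remarks}
\newtheorem{defi}[tm]{Definition}
\newtheorem{ex}[tm]{Example}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\pf}{{\em Proof:} }
\newcommand{\eop}{$\hspace{1cm}\Box$\medskip}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be $O(n,\C)$ or $Sp(n,\C)$. The Deligne-Simpson problem for $G$ asks
{\em which conjugacy classes $C_1,\ldots,C_k$ of $G$ contain matrices $M_j$
with product $I$ and with no common invariant subspace}. For $GL(n,\C)$ the
answer is known.

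We show that the answer for $G$ is the same as for $GL(n,\C)$ when $n\geq 50$
and the index of rigidity is at most $-150n$, provided that either the
eigenvalues other than $\pm1$ are generic (and carry only Jordan blocks of
size 1), or Kostov's algorithm stops at a tuple which satisfies his rank
inequality with 3 to spare. The Jordan blocks with eigenvalues $1$ and $-1$
are arbitrary. The bound $-150n$ is optimal up to the value of the constant.\\

{\bf Key words:} orthogonal and symplectic monodromy, middle convolution,
Higgs field, index of rigidity.

{\bf AMS classification index:} 15A24, 20G20, 34M50, 14H60
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Formulation of the problem}

A linear differential system on $\C P^1$ with regular singularities
$a_1,\ldots,a_k$ has monodromy operators satisfying
\begin{equation}\label{prod}
M_1\ldots M_k=I.
\end{equation}
For the Picard-Fuchs systems of algebraic geometry these operators preserve a
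non-degenerate symmetric or skew-symmetric form. Accordingly, $G$ denotes
throughout the paper one of the groups $O(n,\C)$ and $Sp(n,\C)$, where $n$ is
the size of the matrices. The {\em Deligne-Simpson problem (DSP) for $G$} is
the following one:

{\em Given conjugacy classes $C_1,\ldots,C_k$ of $G$, decide whether
(\ref{prod}) has a solution $M_j\in C_j$ acting irreducibly on $\C^n$.}

If it has one, we say that the DSP is {\em solvable in $G$}. Each $C_j$ is the
intersection of $G$ with a conjugacy class of $GL(n,\C)$. If these larger
classes contain an irreducible solution, we say that the DSP is {\em solvable
in $GL$}.

\begin{rems}{\rm
1) For $GL(n,\C)$ the first results are due to Simpson \cite{Si2}. Katz
\cite{Ka} treated the rigid case, and Kostov \cite{Ko1} the case of generic
eigenvalues (under a coprimality condition). Crawley-Boevey solved the
additive version \cite{CB} and conjectured a criterion for the multiplicative
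one in terms of a root system. Its sufficiency was proved by Crawley-Boevey
and Shaw \cite{CBS}, and its necessity by Crawley-Boevey and Hubery \cite{CBH}
and by Shu \cite{Sh}; see also \cite{H}. We recall it in Theorem~\ref{GL}.

2) For other groups the problem is stated as open in \cite[\S6]{H}. Simpson
\cite{Si4} and Lennen \cite{Le} study the varieties of orthogonal and
symplectic solutions for $k=3$ and bound their ranks in terms of their
dimensions. The question of when they are non-empty is left open in \cite{Le}.
Rigid tuples in $Sp(4,\C)$ are classified in \cite{BoR}. An irregular problem
with two singular points is treated for general groups in \cite{JY}.}
\end{rems}

\subsection{Generic eigenvalues}

The eigenvalues of $C_j$ other than $\pm1$ form {\em couples}
$\{\sigma,\sigma^{-1}\}$. List the couples of all the classes, one class after
another, as $\sigma_1^{\pm1},\sigma_2^{\pm1},\ldots$

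\begin{defi}{\rm
The tuple $(C_j)$ is {\em generic} if all Jordan blocks with eigenvalues other
than $\pm1$ are of size 1, and if $\prod\sigma_i^{t_i}\neq\pm1$ whenever the
integers $t_i$ are not all 0 and each $|t_i|$ is at most the multiplicity of
$\sigma_i$.}
\end{defi}

No condition is imposed on the blocks with eigenvalues $\pm1$. In particular,
a tuple with no other eigenvalues is generic. Since $\sigma\sigma^{-1}=1$,
genericity does not exclude reducible solutions, as it does for $GL(n,\C)$.

\subsection{Columns; the quantities $\delta$ and $\Delta$}

To each eigenvalue $\sigma$ of a class attach the Young diagram whose rows are
the sizes of its Jordan blocks. Let $c_1(\sigma)\geq c_2(\sigma)\geq\ldots$ be
the lengths of its columns. We say that these columns have the {\em label}
$\sigma$, and we use the same letter for a column and for its length. A class
of $GL(n,\C)$ meets $G$ exactly if the diagrams of $\sigma$ and $\sigma^{-1}$
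are equal for all $\sigma$ and the diagrams of $1$ and $-1$ satisfy the
{\em parity rule} (congruences are modulo 2 unless stated otherwise):
\[ c_2\equiv c_3,\ c_4\equiv c_5,\ldots\ \hbox{for }O(n,\C);\qquad
c_1\equiv c_2,\ c_3\equiv c_4,\ldots\ \hbox{for }Sp(n,\C).\]
Let $n_j^\pm$ be the multiplicity of $\pm1$ in $C_j$. In the symplectic case
it is even. In the orthogonal case $n_j^\pm\equiv c_1(\pm1)$.

Let $m_j$ be the length of a longest column of $C_j$. Set $r_j=n-m_j$ and
$d_j=n^2-\sum c^2$, the sum being over all columns of $C_j$. Thus
$r_j=\min_\sigma{\rm rk}(M_j-\sigma I)$, and $d_j$ is the dimension of the
class of $M_j$ in $GL(n,\C)$. Set
\[ \delta=r_1+\ldots+r_k-2n,\qquad \Delta=d_1+\ldots+d_k-2n^2.\]
The number $-\Delta$ is Katz's {\em index of rigidity}. Solvability in $GL$
requires $\Delta\geq-2$, while $\Delta$ can be as large as $(k-2)n^2-kn$. The
inequality $\delta\geq0$ is condition $(\omega_n)$ of \cite{Ko1}.

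If $\delta<0$, Kostov's map $\Psi$ replaces, for each $j$, one column of
length $m_j$ by a column of length $m_j+\delta$. Suppose that by iterating
$\Psi$ one reaches a tuple with $\delta\geq0$ without meeting negative
lengths. We then denote by $n_*$ and $\delta_*$ the values of $n$ and $\delta$
for this last tuple. They are always defined when the DSP is solvable in $GL$
and $\Delta>0$, see Lemmas~\ref{necess} and \ref{terminal}.

\subsection{Formulation of the basic result}

\begin{tm}\label{main}
Let $C_1,\ldots,C_k$ be conjugacy classes of $G=O(n,\C)$ or $Sp(n,\C)$, with
$n\geq50$ and $\Delta\geq150n$. Suppose that the tuple $(C_j)$ is generic or
that $\delta_*\geq3$. Then the DSP is solvable in $G$ if and only if it is
solvable in $GL$.

The same is true if the inequalities on $n$ and $\Delta$ are replaced by
$n_*\geq50$ and $\Delta\geq150n_*$.
\end{tm}

In this range the DSP for $G$ is therefore decided by Crawley-Boevey's
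criterion, which reduces here to the linear inequalities of
Definition~\ref{adm}. Two cases are particularly simple.

\begin{cor}\label{simplecases}
Let $n\geq50$ and $\Delta\geq150n$.

1) For unipotent classes the DSP is solvable in $G$ if and only if
$r_1+\ldots+r_k\geq2n$.

2) For arbitrary classes with $r_1+\ldots+r_k\geq2n+3$ it is solvable in $G$
if and only if $\prod\det C_j=1$.
\end{cor}

A lower bound for $\Delta$ which is linear in $n$ cannot be avoided:

\begin{ex}{\rm
Let $n=2h$ with $h\geq4$ even. In $O(n,\C)$ take three unipotent classes with
blocks $(2^h)$ and one with blocks $(3,3,2^{h-4},1,1)$. Then $\delta=0$ and
$\Delta=2n-8$. The DSP is solvable in $GL$ by Kostov's theorem on unipotent
classes (see \cite{Ko2}), because this tuple is not one of his special or
almost special cases. In $O(n,\C)$ the dimensions of the four classes add up
to $3(h^2-h)+(h^2+h-2)=2\dim G-2$. An irreducible solution would require this
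sum to be at least $2\dim G$, so the DSP is not solvable in $G$.}
\end{ex}

The theorem is not a complete solution of the problem. It leaves open the
tuples with $\Delta<150n_*$ or $n_*<50$, among them the rigid ones, and the
non-generic tuples with $\delta_*\leq2$. We have not tried to optimize the
constants, and we do not treat the additive version.

\subsection{Plan of the paper}

In Section~\ref{tool} we show how a Higgs field compatible with a bilinear
form gives a solution of the DSP. This replaces the deformation argument of
\cite{Ko1}. In Section~\ref{reduce} we decrease $n$ by convolutions which
preserve self-duality. In Section~\ref{proofmain} we deduce Theorem~\ref{main}
from two existence statements for $\delta\geq0$. The tuples which the
convolutions cannot bring within reach of these statements are treated by
letting a couple of eigenvalues degenerate to $\pm1$.

The two statements are proved in Sections~\ref{oddsec} ($n$ odd) and
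\ref{evensec} ($n$ even), after a combinatorial lemma in
Section~\ref{arrange}. For odd $n$ we use a chain of line bundles, and for
even $n$ a Higgs field whose characteristic polynomial is a trinomial. For
$GL(n,\C)$, chains and cycles of line bundles were applied to the DSP by
Simpson \cite{Si2}, \cite{Si3}, and spectral curves in \cite{W}, \cite{LL}.

\section{The basic technical tool\label{tool}}
\subsection{Filtered bundles}

We use the filtered bundles of \cite{Si1}, written in terms of valuations. Set
$S=\{a_1,\ldots,a_k\}$. Let $V$ be an $n$-dimensional space over $\C(t)$ with
a non-degenerate form, symmetric or skew-symmetric according to $G$. Let $z$
be a local coordinate at $a\in\C P^1$. A {\em valuation} on $V\otimes\C((z))$
is a function
\[ w\left(\sum f_iu_i\right)=\min_i(\ord f_i+w_i),\]
where $(u_i)$ is a basis and the $w_i$ are real. It is {\em self-dual} if the
dual basis and the numbers $-w_i$ define the same function. Set
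$\gr_x=\{w\geq x\}/\{w>x\}$. Multiplication by $z$ identifies $\gr_x$ with
$\gr_{x+1}$, and the form puts $\gr_x$ and $\gr_{-x}$ in duality.

A {\em filtered $G$-bundle} is such a space $V$ with a self-dual valuation
$w_a$ at every point. We require that $w_a$ have integer values for
$a\notin S$, and that for almost all $a$ it be defined by one fixed basis of
$V$, with $w_i=0$. The {\em degree} of a subspace $U\subset V$ is
$\sum_aw_a(u)$, where $u$ generates the top exterior power of $U$.

For $\hbar\in\C$, an {\em $\hbar$-connection} is a $\C$-linear map
$\nabla:V\to V\,dt$ with
\[ \nabla(fu)=f\nabla u+\hbar\,u\,df,\qquad
\hbar\,d\langle u,u'\rangle=\langle\nabla u,u'\rangle+\langle u,\nabla u'\rangle,\]
such that $w_a$ is not decreased by $\nabla_{\partial_z}$ if $a\notin S$, and
is not decreased by $\theta=\nabla_{z\partial_z}$ if $a\in S$. Its
{\em residue} at $a_j$ is the family of operators $\theta-\hbar x$ on the
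spaces $\gr_x$. This family commutes with $z$ and is skew for the form. Hence
it lies in the product ${\mathfrak l}_j$ of the algebras $gl(\gr_x)$,
$0<x<1/2$, and of the orthogonal or symplectic algebras of $\gr_0$ and
$\gr_{1/2}$. Conjugacy in ${\mathfrak l}_j$ refers to the corresponding
product of full linear, orthogonal and symplectic groups.

A $0$-connection is a {\em Higgs field}. It is {\em stable} if all its proper
non-zero invariant subspaces have negative degree.

We say that $R\in{\mathfrak l}_j$ {\em represents} $C_j$ if the operator
$\bigoplus_{0\leq x<1}\exp(-2\pi i(x+R|_{\gr_x}))$ has the Jordan form of
$C_j$, and if each of its eigenvalues comes from only one pair $(x,\xi)$ with
$\xi$ an eigenvalue of $R|_{\gr_x}$. The second condition excludes resonances,
so the local monodromy of a $1$-connection with residue $R$ belongs to $C_j$.

\subsection{Limits of residues}

\begin{defi}{\rm
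1) An element $N\in{\mathfrak l}_j$ is a {\em limit} of $R\in{\mathfrak l}_j$
if every neighbourhood of $N$ contains a conjugate of $\hbar R$ for all
sufficiently small $\hbar\neq0$.

2) To {\em merge} two columns of length $c$ into a diagram satisfying the
parity rule means to add these two columns if the result satisfies the rule,
and to add columns of lengths $c+1$ and $c-1$ otherwise.}
\end{defi}

The limits of $R$ form a closed set invariant under conjugation. It contains
the limits of every element of the closure of the orbit of $R$. Recall that
the closure order on nilpotent orbits of the full orthogonal and symplectic
groups is the dominance order of partitions \cite[Chapter 6]{CM}.

\begin{lm}\label{merge}
Let $R$ belong to an orthogonal or symplectic Lie algebra. Merge into its
diagram of the eigenvalue $0$, two at a time, the corresponding columns of its
eigenvalues $\xi$ and $-\xi$, $\xi\neq0$. A nilpotent element with the
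resulting diagram is a limit of $R$.
\end{lm}

\pf Let $R=R_s+R_n$ be the Jordan decomposition. Choose a parabolic subalgebra
whose Levi factor is the centralizer of $R_s$. For $Y$ in its nilradical,
$\hbar R_s+R_n+Y$ is conjugate to $\hbar R_s+R_n$, hence to $\hbar R$. So
$R_n+Y$ is a limit of $R$. For general $Y$ it lies in the orbit induced from
$R_n$. By \cite[\S\S7.1--7.3]{CM} this orbit is obtained by repeatedly adding
2 to the first $c$ rows and taking the collapse. A collapse, when needed,
moves one box from row $c$ to row $c+1$, which is the rule above. \eop

\subsection{From Higgs fields to monodromy groups}

\begin{lm}\label{lift}
Let $\varphi$ be a Higgs field on a filtered $G$-bundle. Suppose that for each
$j$ its residue $N_j$ is a limit of an element $R_j$ representing $C_j$. Then
the DSP is solvable in $G$ in each of the following cases:

a) $\varphi$ has no proper non-zero invariant subspace;

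b) $\varphi$ is stable and all eigenvalues of the $R_j$ are purely imaginary;

c) $\varphi$ is stable and the tuple $(C_j)$ is generic.
\end{lm}

\pf $1^0$. Consider all $\hbar$-connections, for all $\hbar$, on filtered
$G$-bundles whose spaces $\gr_x$ at the points of $S$ are identified with
those of the given bundle. They form an algebraic stack, locally of finite
type. The number $\hbar$ and the residues define a map from it to
$\C\times\prod{\mathfrak l}_j$. We claim that this map is smooth at $\varphi$.

Let ${\mathfrak p}$ be the sheaf of skew endomorphisms which do not decrease
the valuations, and ${\mathfrak p}^+$ the subsheaf of those which increase
them strictly at $S$. Locally on $\C P^1$ a family of bundles is trivial, and
an $\hbar$-connection is the sum of $\hbar$ times a fixed connection with zero
residue and of a section of ${\mathfrak p}\otimes\Omega(S)$. So infinitesimal
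deformations with prescribed $\hbar$ and residues always extend locally. As in
\cite{BiR}, the obstruction to gluing them lies in the second hypercohomology
of the complex
\[ [\varphi,\cdot\,]:\ {\mathfrak p}^+\to{\mathfrak p}^+\otimes\Omega(S).\]
The trace form identifies the dual of ${\mathfrak p}^+$ with
${\mathfrak p}(S)$. By Serre duality the obstruction space is dual to the
space of global sections of ${\mathfrak p}$ commuting with $\varphi$. By
stability such a section is scalar, and since it is skew it is 0. This proves
the claim.

$2^0$. For $b\geq0$, the absence of proper non-zero invariant subspaces of
degree $\geq-b$ is an open condition, by properness of the Quot schemes. It
holds for $\varphi$ with $b=0$, and in case a) with any $b$. A smooth map is
open. Hence for small $\hbar\neq0$ the condition holds for some
$\hbar$-connection with residues conjugate to $\hbar R_j$. Dividing by $\hbar$
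we get a connection $\nabla$ with residues conjugate to $R_j$. Its monodromy
operators satisfy (\ref{prod}) and belong to the classes $C_j$.

$3^0$. Suppose that the monodromy is reducible. The singularities are regular,
so $\nabla$ has a proper non-zero invariant subspace $U$. By the residue
theorem, $-\deg U$ is the sum of the eigenvalues $\xi$ of the residues
restricted to $U$. In case a) this is impossible if $b$ was chosen greater
than the moduli of all such sums. In case b) the sum is both real and purely
imaginary, so $\deg U=0$, a contradiction. In case c) we use that the product
of all the eigenvalues of the local monodromies of $U$ is 1. By genericity
$\sigma_i$ and $\sigma_i^{-1}$ occur in $U$ equally often. Their values of
$\xi$ are opposite, and $\xi=0$ for the eigenvalues $\pm1$. So again
$\deg U=0$. \eop

\begin{cor}\label{special}
Let $(C_j)$ be generic. Let $(C_j^0)$ be obtained from it by replacing the
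couples $\sigma_i^{\pm1}$ by couples of modulus 1 (distinct within each class)
and, possibly, by merging the two columns of one couple into the diagram of
$1$ or of $-1$. If the DSP is solvable in $G$ for $(C_j^0)$, then it is
solvable in $G$ for $(C_j)$.
\end{cor}

\pf We use Simpson's correspondence \cite{Si1}. To an irreducible local system
with trivial filtration and with local eigenvalues of modulus 1 it attaches a
stable filtered Higgs bundle of degree 0. The residue on $\gr_x$ is nilpotent,
and has the same Jordan blocks as the local monodromy has for the eigenvalue
$e^{-2\pi ix}$. The correspondence commutes with duals and tensor products. A
solution in $G$ for $(C_j^0)$ therefore gives a stable Higgs field on a
filtered $G$-bundle.

Choose $R_j$ representing $C_j$ as follows. On the spaces $\gr_{\pm x}$
belonging to a couple, $R_j$ is a suitable scalar $\pm\xi$. On $\gr_0$ and
$\gr_{1/2}$ it has, for the eigenvalue 0, the diagrams of $1$ and $-1$ in
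$C_j$. The merged couple, if there is one, contributes two further eigenvalues
$\pm\xi$ on one of these two spaces. By Lemma~\ref{merge} the residues of the
Higgs field are limits of the $R_j$, and Lemma~\ref{lift}~c) applies. \eop

\section{How to decrease the size while keeping a bilinear form\label{reduce}}
\subsection{Admissible tuples}

For each $j$ and each $\sigma\in\C^*$ we add infinitely many empty columns
with label $\sigma$. A {\em vector} $\beta$ of {\em size} $n_\beta$ assigns an
integer $y(c)$ to each column $c$ of each class. Almost all these entries are
0, and for each $j$ their sum is $n_\beta$. Set
\[ \beta\cdot\beta'=(k-2)n_\beta n_{\beta'}-\sum_cy(c)y'(c),\qquad
q(\beta)=\prod_c({\rm label\ of\ }c)^{y(c)}.\]
The lengths of the columns form a vector $\alpha$ of size $n$, with
$\alpha\cdot\alpha=\Delta$ and $q(\alpha)=\prod\det C_j$. Since
$\delta=(k-2)n-\sum m_j$, one has
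\begin{equation}\label{pairing}
\alpha\cdot\beta=\delta n_\beta+\sum_j\sum_{c\ {\rm in}\ C_j}y(c)(m_j-c).
\end{equation}

A {\em unit vector} $e$ has one entry 1 for each $j$, in a column which we
call {\em selected}, and all other entries 0. One has $e\cdot e=-2$. The
reflections $s_e\beta=\beta+(\beta\cdot e)e$ and the transpositions of columns
of one class generate a group $W$. The {\em real roots} are the images of unit
vectors under $W$.

If one keeps finitely many columns and orders them, one obtains the root
lattice of a star-shaped graph, as in \cite{CBS}, with the opposite of the
usual form, and its Weyl group. The simple roots are the unit vector selecting
the first columns and the differences of consecutive columns. A root of
positive size is positive for every ordering, so its entries are non-negative.
A simple reflection permutes the other positive roots, which gives:

\medskip
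(R) {\em If $\beta$ is a real root of positive size, then so is $s_e\beta$,
unless $\beta$ is a unit vector which differs from $e$ for at most one $j$.}

\begin{tm}[\cite{CBS}, \cite{CBH}, \cite{Sh}]\label{GL}
Set $p(\beta)=1+\beta\cdot\beta/2$. The DSP is solvable in $GL$ if and only if
$\alpha$ is a positive root, $q(\alpha)=1$, and $p(\alpha)>\sum p(\beta_i)$ for
every decomposition $\alpha=\sum\beta_i$ into two or more positive roots with
$q(\beta_i)=1$.
\end{tm}

\begin{defi}\label{adm}{\rm
A tuple of classes is {\em admissible} if $\Delta>0$, $q(\alpha)=1$, and
$\alpha\cdot\beta\geq0$ for every real root $\beta$ of positive size with
$q(\beta)=1$.}
\end{defi}

By (\ref{pairing}) the last condition is automatic when $\delta\geq0$. Note
also that $\Delta>0$ implies $n\geq2$.

\begin{lm}\label{necess}
If $\Delta>0$ and the DSP is solvable in $GL$, then the tuple is admissible.
\end{lm}

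\pf By Theorem~\ref{GL}, $\alpha$ is a positive imaginary root. Let $\beta$ be
a positive real root with $q(\beta)=1$ and $\alpha\cdot\beta=-t<0$. The
reflected vector $\alpha-t\beta$ is a positive root with the same value of $p$
as $\alpha$, and $p(\beta)=0$. The decomposition
$\alpha=(\alpha-t\beta)+\beta+\ldots+\beta$ contradicts the theorem. \eop

\subsection{Katz's operations}

Choose two of the indices $j$ and call them $0$ and $\infty$. Call the other
indices {\em ordinary}. Let $\rho=\sigma\tau\neq1$. Let $e$ select the longest
column with label $\sigma$ at $0$, with label $\tau$ at $\infty$, and with
label 1 at the ordinary indices. The operation $K(\sigma,\tau)$ replaces
$\alpha$ by $s_e\alpha$ and changes the labels as follows. The selected
columns at $0$ and $\infty$ get the labels $\tau^{-1}$ and $\sigma^{-1}$
respectively. At the ordinary indices the labels of the non-selected columns
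are multiplied by $\rho$. The new function $q$ is then $q\circ s_e$.

Let $m$ and $c$ be the lengths of the selected columns at $0$ and $\infty$,
and let $s$ be the sum of $n-c_1(1)$ over the ordinary indices. Then
\begin{equation}\label{newlengths}
\alpha\cdot e=s-m-c,
\end{equation}
so the new lengths of these two columns are $s-c$ and $s-m$.

\begin{lm}\label{katz}
The operation $K(\sigma,\tau)$ transforms an admissible tuple into an
admissible tuple of classes, in which each selected column is a longest one
among those with its label.
\end{lm}

\pf Let $c$ be a selected column, and let $c'$ be another column of the same
class, possibly empty, with the same new label. The unit vector $e'$ obtained
from $e$ by selecting $c'$ instead of $c$ has $q(e')=1$. Hence
$0\leq\alpha\cdot e'=\alpha\cdot e+c-c'$. So the new length $c+\alpha\cdot e$
is at least $c'$, and in particular it is non-negative.

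Let $\beta$ be a real root of positive size with $q(s_e\beta)=1$. We must show
that $\alpha\cdot s_e\beta\geq0$. This is clear if $s_e\beta$ has positive
size. Otherwise, since $\beta\neq e$, (R) shows that $s_e\beta$ has an entry
$-1$ at a selected column $c$ and an entry $1$ at a column $c'$ with the same
old label. Then $\alpha\cdot s_e\beta=c-c'\geq0$. \eop

Place the two distinguished poles at $0$ and $\infty$. Let
${\cal H}(\sigma,\tau)$ be the rank one local system with monodromies
$\tau^{-1}$, $\rho$, $\sigma^{-1}$ at $0$, $1$, $\infty$. By Katz's theory,
the middle convolution on the group $\C^*$ with ${\cal H}(\sigma,\tau)$ sends
an irreducible local system of rank $\geq2$ to an irreducible one, and it
changes the local monodromy classes by $K(\sigma,\tau)$. Up to twists of rank
one this is the functor $MC_\rho$; see \cite{Ka}, \cite{DR} and
\cite[\S2]{BoR}. By Lemma~\ref{katz}, on admissible tuples
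$K(\tau^{-1},\sigma^{-1})$ is inverse to $K(\sigma,\tau)$.

\begin{lm}\label{terminal}
For an admissible tuple, $n_*$ and $\delta_*$ are defined and depend only on
the $W$-orbit of $\alpha$. If $n>n_*$, then $\Delta\leq2nn_*$.
\end{lm}

\pf If $\delta<0$ and $e$ selects longest columns, then
$\alpha\cdot e=\delta$, so $q(e)\neq1$. After multiplying the classes by
scalars with product 1 one can realize $\Psi$ by an operation $K$. By
Lemma~\ref{katz} the iteration continues until $\delta\geq0$. The last vector
$\alpha_*$, with its columns in decreasing order, lies in the fundamental
chamber, so it is unique in its orbit \cite[Chapters 3 and 5]{Kac}.

If $n>n_*$, the preceding vector is $s_e\alpha_*$ for some $e$. Hence
$n\geq n_*+\alpha_*\cdot e\geq n_*+\delta_*$. Formula (\ref{pairing}) for the
last tuple gives $\Delta\leq\delta_*n_*+n_*\sum r_j=2n_*(n_*+\delta_*)$. \eop

\subsection{Self-dual operations}

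We call the following operations {\em self-dual}, and attach a sign $\omega$
to each of them:

0) multiplication of an even number of classes by $-1$, with $\omega=1$;

1) $K(-1,1)$, with $\omega=-1$;

2) $K(\sigma,\tau)$ followed by $K(\sigma^{-1},\tau')$, with
$\omega=\tau\tau'$. Here $\sigma\notin\{1,-1,\tau,\tau^{-1}\}$, and either
$\tau'=\tau^{-1}\neq-1$ or $(\tau,\tau')=(1,-1)$.

Such operations go back to Dettweiler and Reiter \cite{DR}. For $k=3$ Simpson
\cite{Si4} viewed 2) as a convolution of rank two and found the alternative of
Lemma~\ref{reduction}; see also \cite{Le}. We need these facts before knowing
that a solution exists, so we give proofs.

\begin{lm}\label{selfdual}
A self-dual operation transforms an admissible tuple of classes of $G$ into an
admissible tuple of classes of a group $G'$. This group is of the same kind as
$G$ (orthogonal or symplectic) if $\omega=1$, and of the other kind if
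$\omega=-1$. If the new DSP is solvable in $G'$, then the old one is solvable
in $G$.
\end{lm}

\pf $1^0$. Case 0) is clear. In the other cases (\ref{newlengths}) shows that
the diagrams of inverse eigenvalues remain equal. We check the parity rule. By
Lemma~\ref{katz} only first columns are deleted or added. Deleting the first
column interchanges the two parity rules. Adding a first column turns a
symplectic diagram into an orthogonal one, and it turns an orthogonal diagram
into a symplectic one if the new number of boxes is even. In the orthogonal
case $\sum n_j^-$ is even, so
\begin{equation}\label{spar}
s\equiv n_0^-+n_\infty^-\equiv n_0^++n_\infty^+.
\end{equation}

Let $\omega=-1$. Each new diagram of $\pm1$ arises from an old one by deleting
or adding one column. This settles the case of symplectic $G$. For orthogonal
$G$ the new size is congruent to $n+s-n_0^--n_\infty^+$ in case 1) and to
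$n-n_\infty^+-n_\infty^-$ in case 2), so it is even. This is enough at each
index where one diagram loses a column and the other gains one. There remains
the index $0$ in case 2). There the two new multiplicities are congruent to
$n_0^\pm+s-n_\infty^\pm$, and they are even by (\ref{spar}).

Let $\omega=1$. At an ordinary index only the first column with label 1
changes. It changes by $2s-2m-c-c'$, where $c$ and $c'$ are the columns
deleted at $\infty$. This number is even in the symplectic case, and its
parity is irrelevant in the orthogonal case. If $\tau=1$, the diagram of 1
loses two columns at $\infty$ and gains the columns $s-c$ and $s-c'$ at $0$.
The required parity follows from (\ref{spar}) in the orthogonal case and from
$c\equiv c'$ in the symplectic case.

$2^0$. Let ${\cal V}'$ be a local system solving the new DSP in $G'$. The
inverse operations give an irreducible local system ${\cal V}$ with the old
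Jordan forms. Middle convolution is associative \cite[\S2.6]{Ka}, so
${\cal V}$ is the convolution of ${\cal V}'$ with a single local system
${\cal H}$. In case 1), ${\cal H}$ has rank one and monodromies $\pm1$. In
case 2) it is the irreducible hypergeometric system of rank two with
eigenvalues $\sigma^{\pm1}$ at $0$ and $\tau,\tau'$ at $\infty$. Its monodromy
group lies in $SL(2,\C)$ if $\omega=1$ and is dihedral if $\omega=-1$. In all
cases ${\cal H}$ has an invariant form of sign $-\omega$.

The fibre of ${\cal V}$ at a general point $t$ is the first cohomology on
$\C P^1$ of the middle extension of ${\cal V}'(x)\otimes{\cal H}(t/x)$.
Poincar\'e duality gives it a non-degenerate form invariant under monodromy.
The cup product in degree 1 is anticommutative, so the sign of this form is
$\omega$ times the sign of the form on ${\cal V}'$. \eop

\begin{defi}{\rm
A tuple with $\delta<0$ is {\em overlapping} if, after renumbering, $C_1$ has
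a longest column with label $\sigma\neq\pm1$, while for each $j\geq2$ the
class $C_j$ has a longest column with label 1 and its other columns have
length at most $m_j+\delta$.}
\end{defi}

\begin{lm}\label{reduction}
Self-dual operations transform every admissible tuple of classes of $G$ into
one which either has $\delta\geq0$ or is overlapping. In the second case
$\delta_*=0$.
\end{lm}

\pf It suffices to decrease $n$ when $\delta<0$ and the tuple is not
overlapping. Select longest columns, and let $h$ be the number of selected
labels different from $\pm1$. Each of them gives $r_j\geq n/2$, so $h\leq3$.
Let $e$ be the corresponding unit vector, and let $\bar e$ select the matching
columns with inverse labels. Then
$\alpha\cdot e=\alpha\cdot\bar e=\delta$ and $e\cdot\bar e=h-2$. We use
operation 0) freely to normalize signs.

If $h=3$, then $e+\bar e=s_e\bar e$ is a real root with $q=1$, which
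contradicts admissibility. If $h=0$, then $q(e)=-1$, and operation 1) changes
$n$ by $\delta$. If $h=2$, with labels $\sigma$ and $\tau$, admissibility
gives $\sigma\neq\tau^{\pm1}$, and operation 2) changes $n$ by $2\delta$.

Let $h=1$, the selected labels being $\sigma,1,\ldots,1$. Since the tuple is
not overlapping, for some $j\geq2$ a longest non-selected column $c$ satisfies
$\delta':=\delta+m_j-c<0$. Take $1$ and $j$ as the indices $0$ and $\infty$.
If $c$ has a label $\tau\neq\pm1$, then $\sigma\neq\tau^{\pm1}$ by
admissibility, and operation 2) changes $n$ by $2\delta'$. If $c$ has the
label $\pm1$, then operation 2) with $(\tau,\tau')=(1,\pm1)$ changes $n$ by
$\delta+\delta'$.

Finally, apply $\Psi$ to an overlapping tuple. The longest columns then have
lengths $m_1$ (label $\sigma^{-1}$) and $m_j+\delta$ for $j\geq2$, and the
size is $n+\delta$. So the new value of $\delta$ is 0. \eop

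\section{Proof of Theorem \protect\ref{main}\label{proofmain}}
\subsection{The case $\delta\geq0$}

In this subsection $n\geq50$, $\Delta\geq150n$, $\delta\geq0$ and
$\prod\det C_j=1$. Let $h$ be the number of classes having a longest column
with label different from $\pm1$. If $G$ is orthogonal and $n$ is even, call
$C_j$ {\em defective} if $m_j\not\equiv n_j^-$. In all other cases no class is
defective. For orthogonal $G$ and even $n$ one has
$c_1(1)\equiv c_1(-1)\equiv n_j^-$, so no longest column of a defective class
has label $\pm1$. The next two propositions are proved in
Sections~\ref{oddsec} and \ref{evensec}.

\begin{prop}\label{odd}
Let $n$ be odd. If the tuple is generic or if $\delta\geq h$, then the DSP is
solvable in $G$.
\end{prop}

\begin{prop}\label{even}
Let $n$ be even. If there are at most $\delta$ defective classes, then the DSP
is solvable in $G$, whatever the eigenvalues are.
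\end{prop}

\begin{lm}\label{four}
If $h\geq4$, then $\delta\geq h$.
\end{lm}

\pf One has $2\delta=(h-4)n+\sum'(n-2m_j)+2\sum''r_j$, where $\sum'$ is over
the $h$ classes in question and $\sum''$ is over the others. All terms of
these sums are non-negative. For $h\geq5$ this gives
$\delta\geq25(h-4)\geq h$. For $h=4$ it shows that at most $2\delta$ boxes lie
outside longest columns. Then (\ref{pairing}) gives $\Delta\leq3\delta n$, so
$\delta\geq50$. \eop

\subsection{Proof of the theorem itself}

$1^0$. Solvability in $G$ implies solvability in $GL$. For the converse, by
Lemmas~\ref{necess} and \ref{terminal} it suffices to prove the following
statement.

\medskip
{\em Let a tuple of classes of $G$ be admissible, with $n_*\geq50$ and
$\Delta\geq150n_*$. If it is generic or if $\delta_*\geq3$, then the DSP is
solvable in $G$.}
\medskip

The statement also implies Corollary~\ref{simplecases}. Indeed, when
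$\Delta>0$, a tuple with $\delta\geq0$ is admissible exactly if
$\prod\det C_j=1$, and a unipotent tuple is admissible exactly if
$\delta\geq0$.

The numbers $n_*$, $\delta_*$ and $\Delta$ are unchanged by self-dual
operations. If $\delta_*\geq3$, Lemmas~\ref{selfdual} and \ref{reduction}
allow us to assume that $\delta=\delta_*$ and $n=n_*$. Then $\delta\geq h$ by
Lemma~\ref{four}, and Proposition~\ref{odd} or \ref{even} applies.

$2^0$. For generic tuples we use induction on the number of couples. By
Corollary~\ref{special} we may assume that the $\sigma_i$ have modulus 1 and
are multiplicatively independent. This keeps the tuple admissible, because it
can only make the kernel of $q$ smaller. A self-dual operation can move a
couple to another class, change its sign, or make its columns empty. Hence it
preserves genericity and independence, and it creates no new couples. By
Lemma~\ref{reduction} we may assume that the tuple is overlapping or has
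$\delta\geq0$.

In each case not covered by the two propositions we shall merge a couple into
the diagram of $1$ or $-1$ so that the hypotheses of the statement still hold.
The inductive assumption and Corollary~\ref{special} then finish the proof.

$3^0$. {\em The overlapping case.} Let $e$ select the longest columns named in
the definition. The vector $s_e\alpha$ has non-negative entries and
$\delta=0$, and for $j\geq2$ its selected columns are longest ones.

If $G$ is orthogonal, apply $K(-1,1)$ with $1$ and $2$ as the indices $0$ and
$\infty$. Its unit vector $e'$ differs from $e$ only for $j=1$. So
$s_es_{e'}\alpha$ is obtained from $s_e\alpha$ by a transposition at $j=1$,
and the properties just stated persist. The new column of $C_1$ has length
$m_1+\delta$, so the columns with labels $\sigma^{\pm1}$ are still longest
ones. The labels selected by $e$ for $j\geq2$ are still $\pm1$. We may
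therefore assume that $G$ is symplectic.

Merge the couple $\sigma^{\pm1}$ into the diagram of $1$ or $-1$, choosing the
sign so that $q(e)$ becomes $-1$. Two equal first columns respect the
symplectic parity rule, so $\alpha$ does not change. Let $\beta$ be a real
root of positive size with $\alpha\cdot\beta<0$. By (\ref{pairing}) applied to
$s_e\alpha$, the size of $s_e\beta$ is not positive. By (R), $\beta$ is a unit
vector differing from $e$ for at most one $j$. This $j$ cannot be $\geq2$,
because there the selected column of $s_e\alpha$ is a longest one. Hence the
new value of $q(\beta)$ is either $-1$ or the old value, which was not 1. So
the new tuple is admissible.

$4^0$. {\em The case $\delta\geq0$.} Here $n=n_*$. Let $h'\leq h$ be the
number of defective classes. The two propositions apply unless $G$ is
orthogonal, $n$ is even and $h'>\delta$. In that case
$\delta\equiv\sum m_j\equiv h'$, and $h\leq3$ by Lemma~\ref{four}. So
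$(h',\delta)$ is $(3,1)$ or $(2,0)$.

In a defective class, merge a couple of longest columns into the diagram of 1.
Since $m_j\not\equiv c_1(1)$, they become columns of lengths $m_j+1$ and
$m_j-1$. The class is no longer defective, $\delta$ decreases by 1, and
$\Delta$ decreases by 2. One such step transforms the case $(3,1)$ into the
case $(2,0)$. So it remains to treat the case $(2,0)$ under the weaker
assumption $\Delta\geq150n-2$.

$5^0$. Choose one of the two defective classes, if possible one with exactly
two longest columns, and merge a couple in it as above. Let $\alpha'$ be the
new vector. We claim that the new tuple is admissible.

Suppose that $\beta$ is a real root of positive size with
$\alpha'\cdot\beta<0$ and with $q(\beta)=1$ for the new labels. Let $y_1$ and
$y_2$ be its entries in the lengthened and in the shortened column, and set
$y=y_1-y_2$. Then $\alpha'\cdot\beta=\alpha\cdot\beta-y$, so
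\[ 0\leq\alpha\cdot\beta<y\leq n_\beta.\]
Let $\bar\beta$ be obtained from $\beta$ by replacing $y_1$ and $y_2$ by their
mean. Then $\alpha\cdot\bar\beta=\alpha\cdot\beta$ and
$\bar\beta\cdot\bar\beta=y^2/2-2$. The rational vector
$\alpha/n-\bar\beta/n_\beta$ has size 0, so its square is $\leq0$. For
$y\geq2$ this gives $\alpha\cdot\beta\geq\Delta n_\beta/2n\geq n_\beta$, a
contradiction. Hence $y=1$ and $\alpha\cdot\beta=0$.

By (\ref{pairing}), $\beta$ is supported on longest columns of $\alpha$. In
the other defective class all these columns belong to couples. Since
$q(\beta)=1$, independence forces equal entries in the two columns of each
couple, so $n_\beta$ is even. If the chosen class has exactly two longest
columns, then $y_1+y_2=n_\beta$, which contradicts $y=1$.

Otherwise both defective classes have at least four longest columns, so
$r_j\geq3n/4$ for both. Suppose that a third class has two longest columns,
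so that $r_j\geq n/2$. Since $\delta=0$, these three inequalities are then
equalities and all other classes are scalar. This gives $\Delta=0$, which is
false. So in each of the $k-2$ non-defective classes $\beta$ has a single
non-zero entry, equal to $n_\beta$. It follows that
$-2=\beta\cdot\beta\leq-2n_\beta$, whereas $n_\beta$ is even. The claim is
proved.

The new tuple has $\delta=-1$, so its terminal size $n_*'$ is at most $n-1$.
Its value $\Delta'$ is at least $150n-4\geq150n_*'$, and Lemma~\ref{terminal}
gives $n_*'\geq\Delta'/2n>50$. Thus the inductive assumption applies to it.
\eop

\section{On symmetric arrangements of Jordan blocks\label{arrange}}

In the Higgs fields constructed below, the Jordan blocks of a residue come in
equal pairs, with at most two exceptions. The next lemma finds such a Jordan
form close to a given one and in the closure of its orbit.

Let $\mu_1\geq\ldots\geq\mu_v\geq0$ be the rows of a diagram, and set
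$H(y)=\mu_1+\ldots+\mu_y$. In terms of columns, $H(y)=\sum_c\min(c,y)$, and we
use this formula for all real $y\geq0$. Fix $\kappa,\pi\in\{0,1\}$ with
$\pi\leq\kappa$. Assume that $\mu_1\geq\pi$, and that $H(v)\equiv\pi$ if
$v\equiv\kappa$. For $y\equiv\kappa$, $0\leq y\leq v$, let $T(y)$ be whichever
of $H(y)$ and $H(y)-1$ is congruent to $\pi$. The {\em arrangement of type
$(\kappa,\pi)$} consists of the following rows, each placed at a point of the
real line:

-- if $\kappa=1$, a {\em central} row of length $T(1)$, at the point $0$;

-- for each $y\equiv\kappa$ with $0\leq y\leq v-2$, two rows of length
$p_y=(T(y+2)-T(y))/2$, at the points $\pm(y+1)/2$;

-- if $v\not\equiv\kappa$, a {\em far} row of length $H(v)-T(v-1)$, at the
point $v/2$.

Thus $T(y)$ is the number of boxes at distance at most $(y-1)/2$ from 0. Call
the diagram {\em exceptional} if $\kappa=1$, $v$ is even and
$\mu_1=\mu_v\not\equiv\pi$.

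\begin{lm}\label{rows}
One has $\mu_{y+2}\leq p_y\leq\mu_{y+1}$. If the diagram is not exceptional,
then the rows of the arrangement form a partition dominated by $\mu$.
\end{lm}

\pf The integer $2p_y$ differs from $\mu_{y+1}+\mu_{y+2}$ by at most 1, which
gives the first claim.

Call $y$ {\em bad} if $T(y)\neq H(y)$. Neither $0$ nor $v$ is bad. For each
maximal run $y_1,y_1+2,\ldots,y_2$ of bad values, move one box from row
$\max(y_1-1,1)$ to row $\min(y_2+2,v)$. Different runs involve different rows.
After these moves the sum of the first $y$ rows is $T(y)$ for all
$y\equiv\kappa$.

Each box goes to a strictly shorter row. Indeed, if $y_1\geq2$, then
$\mu_{y_1-1}+\mu_{y_1}$ is odd. If $y_2+2\leq v$, then
$\mu_{y_2+1}+\mu_{y_2+2}$ is odd. In the remaining case $y_1=1$ and $y_2=v-1$,
and $\mu_1>\mu_v$ because the diagram is not exceptional. Such moves lower a
partition in the dominance order. The arrangement is now obtained by averaging
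rows in pairs, which again can only lower it. \eop

\section{Proof of Proposition \protect\ref{odd}\label{oddsec}}

$1^0$. {\em Positions.} Let $n=2g+1$. After changing the signs of an even
number of classes, all $n_j^+$ are odd and all $n_j^-$ are even. Fix $j$. We
give a real {\em position} to each of the $n$ boxes of the diagrams of $C_j$.

For the label 1 use the arrangement of type $(1,1)$ with $v=c_1(1)$, which is
odd. For the label $-1$ use the arrangement of type $(0,0)$ with $v=c_1(-1)$,
which is even. There are no far rows, and no diagram is exceptional.

Choose one eigenvalue $\sigma$ in each couple. To a column of length $c$ with
label $\sigma$ give the $c$ positions in $(-c/2,c/2]$ which belong to a
certain class modulo $\Z$. In the generic case take the class of $(c-1)/2$.
Otherwise take the class of $-\arg\sigma/2\pi$. Give the opposite positions to
the label $\sigma^{-1}$. The sets of positions of the columns with label
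$\sigma$ are nested, so the numbers of boxes at the different positions are
the lengths of the rows.

Write all the positions as $w_{j,-g}\leq\ldots\leq w_{j,g}$. Then
$w_{j,-i}=-w_{j,i}$, and we may assume that the indices $i$ and $-i$ carry
inverse labels.

$2^0$. {\em The Higgs field.} Let $V$ have a basis $u_{-g},\ldots,u_g$ with
$\langle u_i,u_{-i}\rangle=(-1)^i$, the other products being 0. Set
$\varphi u_i=u_{i+1}\,dt$ for $i<g$ and $\varphi u_g=0$. This operator is
skew. Define self-dual valuations by this basis and by
\[ w_{a_j}(u_i)=w_{j,i}-i(1+\ord_{a_j}dt),\qquad
w_a(u_i)=-i\ord_adt\quad(a\notin S).\]
Then $\varphi$ is a Higgs field. Its residue $N_j$ has one Jordan block for
each position, formed by the indices with that position.

Add to $N_j$ the diagonal operator with entries $\xi_i$ such that
$\exp(-2\pi\sqrt{-1}(w_{j,i}+\xi_i))$ is the label of $i$. Choose $\xi_i$
depending only on the label, with $\xi_{-i}=-\xi_i$, and purely imaginary in
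the non-generic case. The sum $R_j'$ has one Jordan block for each position
and each label present there. Conjugation by ${\rm diag}(\hbar^i)$ shows that
$N_j$ is a limit of $R_j'$. By Lemma~\ref{rows}, $R_j'$ lies in the closure of
the orbit of an element $R_j$ representing $C_j$. So $N_j$ is a limit of
$R_j$.

By Lemma~\ref{lift} b) and c), it remains to prove that $\varphi$ is stable.
Its invariant subspaces are $U_l={\rm span}(u_l,\ldots,u_g)$, and
$\deg U_l=\deg U_{1-l}$. So we have to show that
\begin{equation}\label{stab}
-\deg U_l=\sum_{i=l}^g\Big((k-2)i-\sum_jw_{j,i}\Big)>0\qquad(1\leq l\leq g).
\end{equation}

$3^0$. {\em Reduction to one inequality.} Let $\rho_j$ be the sum of the
characteristic functions of the intervals $(w_{j,i}-1/2,w_{j,i}+1/2)$. It is
even and its integral is $n$. Let $\epsilon_j=1$ if the central row for the
label 1 is shorter than $\mu_1$, and $\epsilon_j=0$ otherwise. Let
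$\tilde\rho_j$ be obtained by adding $\epsilon_j$ to $\rho_j$ on
$(-1/2,1/2)$. By Lemma~\ref{rows} and the choice of positions for the couples,
$\tilde\rho_j$ is non-increasing on the positive half-line (outside a finite
set). For $0\leq s\leq n/2$ let $X_j(s)$ be the least number $X\geq0$ with
\[ \int_0^X\tilde\rho_j=s+\epsilon_j/2.\]
The function $X_j$ is convex, and it bounds from above the analogous function
defined by $\int_0^X\rho_j=s$. The intervals with $i\geq l$ form a part of
$\rho_j$ of mass $g-l+1$. Their first moment is at most that of the rightmost
part of the same mass. Hence
$\sum_{i\geq l}w_{j,i}\leq\int_{l-1/2}^{n/2}X_j$, and
\[ -\deg U_l\geq\int_{l-1/2}^{n/2}D(s)\,ds,\qquad
D(s)=(k-2)s-\sum_jX_j(s).\]

The number $X_j(n/2)$ is the right end of the support of $\rho_j$. It is at
most $m_j/2$ in the generic case, and also when all longest columns of $C_j$
have labels $\pm1$. It is always at most $(m_j+1)/2$. By our hypotheses,
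$D(n/2)\geq0$.

Suppose that $\int_0^{n/2}D>0$. Since $D$ is concave, there is then an
$s_0<n/2$ such that $D>0$ on $(s_0,n/2)$ and $D\leq0$ on $[0,s_0)$. This
implies (\ref{stab}). So it suffices to show that this integral is positive.

$4^0$. {\em The estimate.} We claim that
\begin{equation}\label{moment}
\int_0^{n/2}X_j\leq\int_0^\infty x\tilde\rho_j(x)\,dx\leq
\frac18\sum_{c\ {\rm in}\ C_j}c^2+r_j.
\end{equation}
The first inequality follows from the definition of $X_j$. For the second we
consider the labels separately.

Two corresponding columns of length $c$ of a couple give two intervals of
length $c$ with centres $\pm x$, where $|x|\leq1/2$. They contribute
$2c^2/8+x^2$.

For the diagram of $1$ or $-1$, extend $T$ linearly between the points where
it is defined, with $T(0)=0$. Then $T(y)$ is the mass of this diagram in
$[-y/2,y/2]$, and its contribution for $\rho_j$ is
\[ \frac14\int_0^v(H(v)-T)=\frac18\sum c^2+\frac14\int_0^v(H-T).\]
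Let $b$ be the number of boxes outside its first column. If $b=0$, then $T=H$
and the central row is not shortened. If $b\geq1$, then $T(y)=H(y)$ for
$y\geq b+1$. The rounding contributes at most $b+1$ to $\int(H-T)$, and the
linear interpolation contributes $\sum(\mu_{y+1}-\mu_{y+2})/2\leq b/2$. The
passage to $\tilde\rho_j$ adds at most $1/8$ to the moment. So the excess over
$\sum c^2/8$ is at most $(3b/2+1)/4+1/8\leq b$. All these excesses add up to
at most $r_j$, which proves (\ref{moment}).

By (\ref{pairing}), $\delta\leq\Delta/n$. Summing (\ref{moment}) over $j$ we
obtain
\[ \int_0^{n/2}D\geq\frac\Delta8-(2n+\delta)\geq
\Delta\Big(\frac18-\frac1{50}\Big)-2n>0.\hspace{1cm}\Box\]

\section{Proof of Proposition \protect\ref{even}\label{evensec}}
\subsection{Proof of the proposition itself}

Let $v_j=m_j+1$ if $C_j$ is defective, and $v_j=m_j$ otherwise. By hypothesis
$(k-2)n-\sum v_j\geq0$. In the orthogonal case $v_j\equiv n_j^\pm$, so this
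difference is even. Let $L=2l$ be the even one of the numbers $n/2$ and
$n/2+1$. We look for a Higgs field with characteristic polynomial
\[ f(\lambda)=\lambda^n-A\lambda^{n-L}-B.\]

Set $H_j(y)=\sum\min(c,y)$, the sum being over all columns of $C_j$. Let
$\nu_j:[0,n]\to[0,m_j]$ be the inverse function. It is convex, with slopes at
most 1.

For $A,B\in\C[[z]]$, a {\em model} of $f$ consists of an $n$-dimensional space
over $\C((z))$ with a form of the required sign, a self-dual valuation, and a
skew operator $\Phi$ which has characteristic polynomial $f$ and does not
decrease the valuation. Its {\em residue} is the operator induced by $\Phi$ on
the spaces $\gr_x$. The following lemma is proved in the next subsection.

\begin{lm}\label{local}
1) Let $B\neq0$, with $\ord B$ even in the orthogonal case. Then for every $A$
there is a model of $f$ whose valuation has integer values.

2) For each $j$ there is a positive integer $o_j\leq\nu_j(L)+6$ with the
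following property. For every $B$ of order $v_j$ there is an $A_j\in\C[[z]]$
such that, whenever $\ord(A-A_j)\geq o_j$, the polynomial $f$ has a model
whose residue is a limit of an element representing $C_j$. If
$r_j\leq n/4-3/2$, one can take $o_j\leq\nu_j(L)$.
\end{lm}

$1^0$. We first show that
\begin{equation}\label{room}
\sum_jo_j\leq(k-2)L-1.
\end{equation}
Set $\gamma_j=n/2-\nu_j(n/2)$, so that $0\leq\gamma_j\leq L-\nu_j(L)$. One has
$\int_0^n\nu_j=\sum c^2/2$. By convexity $\nu_j(n/2)\leq\sum c^2/2n$, and
therefore
\[ \sum_j\gamma_j\geq n+\Delta/2n\geq n+75.\]
For $y\leq m_j$ one has $H_j(y)\geq y+\min(y,r_j)$. Taking $y=\nu_j(n/2)$
gives $\gamma_j\geq\min(n/4,r_j)$. Hence for $r_j>n/4-3/2$ one has
$\gamma_j\geq(n-8)/4$, and
\[ L-o_j\geq\gamma_j-6\geq\gamma_j\Big(1-\frac{24}{n-8}\Big).\]
For the other $j$ one has $L-o_j\geq\gamma_j$. For $n\geq50$ it follows that
\[ \sum_j(L-o_j)\geq(n+75)\Big(1-\frac{24}{n-8}\Big)\geq n+3\geq2L+1,\]
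which is (\ref{room}).

$2^0$. The line bundle $\Omega(S)$ has degree $k-2$. We trivialize it by
$dz/z$ at the points of $S$ and by $dz$ elsewhere. Choose a section $B$ of its
$n$-th power with a zero of order $v_j$ at each $a_j$ and at most one further
zero. In the orthogonal case the latter has even order.

Consider the sections $A$ of its $L$-th power such that
$\ord(A-A_j)\geq o_j$ at each $a_j$. By (\ref{room}) they include a family
$A'+(b_0+b_1t)A''$ with $A''\neq0$ and arbitrary $b_0,b_1\in\C$. The rational
map
\[ (t,\lambda)\mapsto
\Big(t,\ \frac{\lambda^n-A'\lambda^{n-L}-B}{A''\lambda^{n-L}}\Big)\]
of the plane to itself is dominant, and the curve $f=0$ is the inverse image
of a line. By Bertini's theorem, $f$ is irreducible over $\C(t)$ for general
$(b_0,b_1)$. Fix such an $f$.

$3^0$. Set $V=\C(t)[\lambda]/(f)$, and let $\varphi$ be the multiplication by
$\lambda$, with values in $\Omega(S)$. The polynomial $f$ is even, so
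$\lambda\mapsto-\lambda$ defines an involution $u\mapsto\bar u$ of $V$. The
forms for which $\lambda$ is skew are ${\rm Tr}(bu\bar u')$, where $\bar b=b$
in the symmetric case and $\bar b=-b$ in the skew-symmetric case. Fix a
non-degenerate one of the required sign.

Over $\C((z))$ any two non-degenerate forms of this kind and of the same sign
are equivalent by an automorphism commuting with $\lambda$. Indeed, for a
quadratic extension of a finite extension of $\C((z))$, split or not, the norm
is surjective. Hence at each point the valuation of any model of $f$ can be
carried over to $V$.

A fixed basis of $V$ defines, at almost all points, a self-dual valuation
which is not decreased by $\lambda$. At the remaining points outside $S$ use
part 1) of Lemma~\ref{local}, and at the points of $S$ use part 2). We obtain
a Higgs field on a filtered $G$-bundle. It has no proper non-zero invariant
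subspace, because $f$ is irreducible. Lemma~\ref{lift}~a) completes the proof.
\eop

\subsection{Proof of Lemma \protect\ref{local}}

Set $\pi=1$ in the orthogonal case and $\pi=0$ in the symplectic case. We
describe operators by weighted arrows between basis vectors. Recall that
$\det(\lambda-\Phi)$ is a sum over the sets of disjoint cycles of this graph,
in which each cycle contributes minus the product of its weights and each
uncovered vertex contributes $\lambda$.

$1^0$. {\em The first model.} Take vectors $u_i$, $i\in\Z$, subject to
$u_{i+n}=Bu_i$. Fix $\eta\in\{0,1\}$ and set
\[ \langle u_i,u_{1-\pi-i}\rangle=(-1)^iz^\eta,\]
with $\langle u_i,u_{i'}\rangle=0$ unless $i+i'\equiv1-\pi$ modulo $n$. The
operator $\Phi$ has the arrows $u_i\mapsto u_{i+1}$ and the additional arrows
\[ u_l\mapsto Au_{1-l}\quad(\pi=0);\qquad
u_l\mapsto\tfrac12Au_{1-l},\quad u_{l-1}\mapsto\tfrac12Au_{-l}\quad(\pi=1).\]
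It is skew. There is one cycle of length $n$ and weight $B$, and there are one
or two cycles of length $L$, of total weight $A$. All of them pass through
$u_0$, so the characteristic polynomial is $f$.

A non-decreasing sequence $w_i=w(u_i)$ with
\begin{equation}\label{weights}
w_{i+n}=w_i+\ord B,\qquad w_i+w_{1-\pi-i}=\eta
\end{equation}
defines a self-dual valuation. This is a model if
$\ord A\geq w_l-w_{1-l}$. If the inequality is strict, the additional arrows
do not contribute to the residue. Its Jordan blocks are then the maximal runs
of equal terms $w_i$ in one period.

For part 1) take $\eta=0$, $w_i=0$ for $|i|<n/2$, and
$w_{n/2}=\pi\,(\ord B)/2$.

$2^0$. {\em Choice of the valuation.} Fix $j$ and drop it from the notation
$v_j$, $r_j$, $H_j$, $\nu_j$. We represent $C_j$ by an element $R$ which is
nilpotent on $\gr_{1/2}$, with the diagram $\mu^-$ of $-1$, and which accounts
on $\gr_0$ for the eigenvalue 1 and for all the couples. Merge the columns of
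all the couples into the diagram of 1, in order of decreasing length, and call
the result $\mu^+$. By Lemma~\ref{merge}, every nilpotent residue whose
partitions on $\gr_0$ and $\gr_{1/2}$ are dominated by $\mu^+$ and $\mu^-$ is
a limit of $R$.

Both diagrams have at most $v$ rows. Indeed, merging columns of length $c$ can
create a row number $c+1$ only in the orthogonal case, and there the number of
rows is congruent to $v$. Also, for each $c$ the replacement of $(c,c)$ by
$(c+1,c-1)$ can occur only at the first merging of that length, since
afterwards rows $c$ and $c+1$ are unequal or have a parity which the rule does
not restrict. So the functions $H^\pm$ of the diagrams $\mu^\pm$ satisfy
\begin{equation}\label{loss}
H^+(y)+H^-(y)\geq H(y)-1\qquad(y=0,1,2,\ldots).
\end{equation}

Regard both diagrams as having $v$ rows. Choose one of them, and call it
{\em central}; set $\eta=0$ if it is $\mu^+$ and $\eta=1$ if it is $\mu^-$. Use
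the arrangement of type $(1,\pi)$ for the central diagram and the one of type
$(0,0)$ for the other. The parity assumptions of Section~\ref{arrange} hold,
because the numbers of boxes are even in the symplectic case and congruent to
$v$ in the orthogonal case. Exactly one of the two arrangements has a far row,
and its length is congruent to $\pi$.

Suppose that the central diagram is not exceptional (for $\pi=1$ this implies
that it is not empty). Translate all positions by $\eta/2$ and repeat them
with period $v$. In increasing order they form a sequence satisfying
(\ref{weights}). The boxes of $\mu^+$ are at the integers and those of $\mu^-$
at the half-integers. By Lemma~\ref{rows}, the property in part 2) holds with
$A_j=0$ and any integer $o_j>w_l-w_{1-l}$.

$3^0$. {\em The general bound.} Set $y=\lceil\nu(L+4)\rceil+1$, so that
$y\leq\nu(L)+6$. If $y\leq v$, then by (\ref{loss}) the number of indices $i$
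with $|w_i-\eta/2|\leq(y-1)/2$ is at least
\[ H^+(y-1)+H^-(y-1)-2\geq H(y-1)-3\geq L+1.\]
These indices include $l$ and $1-l$, so $w_l-w_{1-l}<y$. If $y>v$, the same
inequality follows from $w_l-w_{1-l}\leq v$. So we may take $o_j=y$.

$4^0$. {\em The case $r\leq n/4-3/2$.} The longest column has label $\pm1$, and
$v=n-r$. All other columns of $\mu^\pm$ have total length $r$. So the rows
with numbers $r+1,\ldots,v$ have length 1 in the diagram containing the
longest column, and length 0 in the other one.

Choose the central diagram so that the far row belongs to the first of these
diagrams if $\pi=1$, and to the second if $\pi=0$. For even $v$ the far row
belongs to the central diagram, which then has $\mu_v=\pi$ and is not
exceptional. The far row has length $\pi$.

By Lemma~\ref{rows}, the positions at distance at least $(r+1)/2$ from
$\eta/2+v\Z$ therefore succeed one another in steps of 1. In one period there
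are at most $H^+(r+1)+H^-(r+1)\leq2r+1\leq L-2$ other positions. Hence
$w_{i+1}=w_i+1$ for $l\leq i\leq n-l$, and
\[ w_l-w_{1-l}=v-(n+1-L)=L-r-1.\]
We take $o_j=L-r$. This is at most $\nu(L)$, because $H(y)\leq y+r$.

$5^0$. {\em The second model.} There remains the case when each of $\mu^\pm$
is exceptional when taken as central. Then $v$ is even, and $\mu^\pm$ consists
of $v$ rows of one length $b^\pm$, with $b^+\equiv b^-$. So $n=v(b^++b^-)$ is
divisible by 4, and $L=n/2$. In this case we make $f$ a square to leading
order; compare the constraints on the Hitchin image in \cite{BDDP}.

Write $B=-P^2$ with $P\in\C[[z]]$ of order $v/2$, and set $A_j=2P$. Take
vectors $x_i,y_i$, $i\in\Z$, subject to $x_{i+L}=Px_i$ and $y_{i+L}=Py_i$. Let
both families span isotropic subspaces, with
$\langle x_i,y_{-i}\rangle=(-1)^i$ and with $\langle x_i,y_{i'}\rangle=0$
unless $L$ divides $i+i'$. The operator $\Phi$ has the arrows
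$x_i\mapsto x_{i+1}$ and $y_i\mapsto y_{i+1}$, and the additional arrows
\[\begin{array}{ll}
x_{l-1}\mapsto\psi_1y_{1-l},\quad y_0\mapsto\psi_2x_0&(\pi=0);\\[2pt]
x_l\mapsto\psi_1y_{1-l},\quad x_{l-1}\mapsto\psi_1y_{-l},\quad
y_0\mapsto\psi_2x_1,\quad y_{-1}\mapsto\psi_2x_0&(\pi=1).
\end{array}\]
It is skew. There are two disjoint cycles of length $L$ and weight $P$. There
are $4^\pi$ further cycles, of length $L$ and weight $\psi_1\psi_2$, and each
of them meets every other cycle. So the characteristic polynomial is
\[ (\lambda^L-P)^2-4^\pi\psi_1\psi_2\lambda^L.\]
It equals $f$ when $4^\pi\psi_1\psi_2=A-A_j$.

Let $(w_i)$ be a non-decreasing sequence which takes each integer value $b^+$
times and each half-integer value $b^-$ times. Then $w_{i+L}=w_i+v/2$, and
$w(x_i)=w_i$, $w(y_i)=-w_{-i}$ defines a self-dual valuation. The additional
arrows increase it strictly if $\ord\psi_1>2w_l$ and $\ord\psi_2>-2w_0$. In
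that case the residue is nilpotent with the diagrams $\mu^\pm$.

Take $\psi_2=z^{1-2w_0}$. Since $w_l-w_0\leq\lceil v/4\rceil\leq v/4+1/2$, the
condition on $\psi_1$ holds as soon as $\ord(A-A_j)\geq v/2+3$. So we take
$o_j=v/2+3$. By (\ref{loss}), $H(v/2-1)\leq n/2-n/v+1\leq L$. Hence
$\nu(L)\geq v/2-1$ and $o_j\leq\nu(L)+4$. \eop

\end{document}
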